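\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ex}[1]{\left\langle #1\right\rangle}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\numberwithin{equation}{section}

\title[Radial perturbations of the harmonic oscillator]{One spectrum determines a radial perturbation of the harmonic oscillator}
\author{Claude}
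\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inverse spectral problem for the isotropic harmonic oscillator in dimension $d\ge2$, perturbed by a radial potential of short range. We prove that the list of eigenvalues determines the potential within this class. Planck's constant is fixed, the eigenvalues carry no angular momentum labels, and no monotonicity, analyticity, smallness or genericity is assumed. It is enough to know the $j$-th eigenvalue up to an error $o(j^{-1/d})$, and only in a sparse family of spectral windows. Explicit examples show that both the size of the error and the length of the windows are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $V$ be a bounded real function on $\R^d$. The operator
\[
H_V:=-\Delta+|x|^2+V
\]
is self-adjoint on $L^2(\R^d)$ and has compact resolvent. We denote by $\lambda_1(V)\le\lambda_2(V)\le\cdots$ its eigenvalues, repeated according to multiplicity.

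The inverse spectral problem asks whether this sequence determines $V$. On the line it does not: McKean and Trubowitz \cite{MT} found an infinite-dimensional family of potentials isospectral to $x^2$. In higher dimensions, the known ways of recovering a radial potential use additional data, namely the spectra for all small values of Planck's constant, the angular momentum of each eigenvalue, or norming constants.

In this article we show that, for radial potentials of short range, no additional data are needed. Let $\cV$ be the class of potentials $V(x)=v(|x|^2)$, where $v\in C^3([0,\infty),\R)$ and, for some $\rho>1$ and $C>0$,
\begin{equation}\label{e:class}
|v^{(j)}(s)|\le C(1+s)^{-\rho/2-j},\qquad s\ge0,\quad 0\le j\le3.
\end{equation}
This class contains every real radial Schwartz function. Without loss of generality we always take $\rho<2$.

\begin{mthm}\label{t:main}
Let $d\ge2$ and $V_1,V_2\in\cV$. If $\lambda_j(V_1)=\lambda_j(V_2)$ for all $j$, then $V_1=V_2$.
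\end{mthm}

To explain the difficulty, we separate variables. The spherical harmonics of degree $\ell$ form a space of dimension $m_\ell$. For $\ell\ge1$ this is a polynomial in $\ell$ with leading term $c_d\ell^{d-2}$, where $c_d:=2/(d-2)!$. On the corresponding sector, $H_V$ reduces to
\begin{equation}\label{e:radial}
-\frac{d^2}{dr^2}+\frac{\nu^2-1/4}{r^2}+r^2+v(r^2),\qquad \nu=\nu_\ell:=\ell+\frac{d-2}{2}.
\end{equation}
The eigenvalues of \eqref{e:radial} are simple, and for $V=0$ they are the numbers $2N+d$ with $N=\ell,\ell+2,\dots$. In general we write them, in increasing order, as
\[
k^2+\mu_{N,\ell},\qquad k=k_N:=\sqrt{2N+d},\qquad N=\ell,\ell+2,\dots
\]
The shifts $\mu_{N,\ell}$ turn out to be samples of the integral of $V$ along a line at distance $b$ from the origin,
\begin{equation}\label{e:xray}
h(b)=h_V(b):=\int_\R v(b^2+t^2)\,dt,\qquad b\ge0.
\end{equation}

\begin{mthm}\label{t:shifts}
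Let $V\in\cV$. For $N$ large and $\ell\le N$ with $\ell\equiv N \pmod 2$, the following hold.
\begin{enumerate}[i)]
\item $k|\mu_{N,\ell}|\le C(1+\nu/k)^{1-\rho}$.
\item There is $\beta\in C^1([1,\infty))$, with $\beta(k)=O(k^{1-\rho})$ and $\beta'(k)=O(k^{-\rho})$, such that for every $B>0$
\[
\pi k\,\mu_{N,\ell}=h(\nu/k)+\beta(k)+O(k^{-2}),\qquad\text{uniformly for }\nu\le Bk.
\]
\item If $V$ has compact support, then $\pi k\,\mu_{N,\ell}=h(\nu/k)+O(k^{-2})$ uniformly in $\ell$.
\end{enumerate}
\end{mthm}

The linear map $V\mapsto h_V$ is injective, so the labelled eigenvalues determine $V$. However, the spectrum does not record $\ell$. Multiplicities do not supply it directly, since different sectors may share eigenvalues, and they are almost all equal when $d=2$. The order of the eigenvalues does not supply it either, unless $h$ is monotone.

What the spectrum does record is the following. By i), for $N$ large the eigenvalues in $(k^2-1,k^2+1)$ are exactly the numbers $k^2+\mu_{N,\ell}$, each repeated $m_\ell$ times. We call their nondecreasing list the \emph{$N$-th cluster} $\Sigma_N(V)$. Its length, and the indices $j$ that it occupies, do not depend on $V$. Let $\delta_N(V_1,V_2)$ be the largest distance between corresponding entries of $\Sigma_N(V_1)$ and $\Sigma_N(V_2)$. Theorem \ref{t:main} is a special case of the next result, which uses only approximate values of a small part of the spectrum.

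\begin{mthm}\label{t:windows}
Let $d\ge2$ and $V_1,V_2\in\cV$. Suppose that there are $\varepsilon>0$ and integers $M_n\to\infty$ such that
\begin{equation}\label{e:hyp}
\lim_{n\to\infty}\ \max_{M_n\le N\le M_n+\varepsilon\sqrt{M_n}}N\,\delta_N(V_1,V_2)=0.
\end{equation}
Then $V_1=V_2$.
\end{mthm}

The indices in the $N$-th cluster satisfy $j\asymp N^d$, so we obtain the following.

\begin{mcor}\label{c:asymp}
If $V_1,V_2\in\cV$ and $\lambda_j(V_1)-\lambda_j(V_2)=o(j^{-1/d})$, then $V_1=V_2$. In particular, two distinct potentials in $\cV$ have infinitely many different eigenvalues.
\end{mcor}

Both scales appearing in Theorem \ref{t:windows} are optimal.

\begin{mthm}\label{t:sharp}
For every $d\ge2$ there are distinct real radial potentials $V_1,V_2\in C_c^\infty(\R^d)$ with the following properties.
\begin{enumerate}[i)]
\item $\lambda_j(V_1)-\lambda_j(V_2)=O(j^{-1/d})$.
\item There are integers $M_n\to\infty$ such that, for every nonnegative sequence $L_n=o(\sqrt{M_n})$,
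\[
\lim_{n\to\infty}\ \max_{M_n\le N\le M_n+L_n}N\,\delta_N(V_1,V_2)=0.
\]
\end{enumerate}
\end{mthm}

The classical spectral invariant of a clustered spectrum is the limiting distribution of the rescaled shifts, which goes back to Weinstein \cite{We}. By Theorem \ref{t:sharp}~i), this invariant does not determine $V$: it only sees the distribution of the values of $h$. Our proof uses the oscillating correction to it. Fix a level $y$ and count the eigenvalues of the cluster for which $\pi k\mu_{N,\ell}$ lies beyond $y$. As $k$ grows, the sampling points $\nu/k$ pass one after another through each solution $b$ of $h(b)=y$. The count therefore contains a staircase with period $2/b$ in $k$. We show that these staircases can always be separated, and their periods give the level set $h^{-1}(y)$.

The closest earlier results are of three kinds. First, Datchev, Hezari and Ventura \cite{DHV} proved that monotone radial potentials are determined by the spectra of $-\hbar^2\Delta+V$ for all small $\hbar$. Guillemin, Uribe and Wang \cite{GUW1,GUW2} studied semiclassical perturbations of the oscillator, and recovered radial perturbations from the $\hbar$-dependent spectrum. Recent work in this direction includes \cite{Wa,Wei}. Second, the one-dimensional problem was solved by Chelkak, Kargaev and Korotyaev \cite{CKK,CK}. On the half-line, which is the sector $\ell=0$ for $d=3$, the eigenvalues must be supplemented by norming constants. Third, spectra labelled by angular momentum have been used on the ball \cite{CS,GGHN} and on the sphere \cite{Gu}. To our knowledge, Theorem \ref{t:main} is the first uniqueness result for this class from a single unlabelled spectrum. Unlike the results of \cite{DHV,GUW1}, it requires both potentials to be radial. We do not settle whether a radial potential can be isospectral to a non-radial one.

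Several ingredients have precedents. Line integrals of the potential govern the clusters of the Landau Hamiltonian in the work of Pushnitski, Raikov and Villegas-Blas \cite{PRV}. Lemma \ref{l:virial} below is a hypervirial identity in the sense of \cite{Hi}. Oscillating lattice-point terms in the spectra of integrable systems appear in \cite{BT,CdV,Bl}, and Zelditch \cite{Z} solved the inverse problem for a class of analytic surfaces of revolution by recovering a quantum normal form from the unlabelled spectrum. These works rely on non-degeneracy of the classical flow. Here all the unperturbed orbits are periodic, and Sard's theorem applied to $h$ takes the place of a non-degeneracy assumption.

\subsection*{Structure of the article}
Section \ref{s:shifts} contains the proof of Theorem \ref{t:shifts}. Theorem \ref{t:windows}, and with it Theorem \ref{t:main} and Corollary \ref{c:asymp}, is proved in Section \ref{s:inverse}. The examples of Theorem \ref{t:sharp} are constructed in Section \ref{s:examples}. An elementary estimate is deferred to Appendix \ref{s:app}.

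\section{Asymptotics of the eigenvalue shifts}\label{s:shifts}

Throughout this section $V\in\cV$ is fixed and $t\in[0,1]$. We let $\psi$ be a real normalized eigenfunction of \eqref{e:radial}, with $v$ replaced by $tv$, and we call its eigenvalue $E$. We write
\[
\ex{g}:=\int_0^\infty g(r^2)\psi(r)^2\,dr,\qquad Q(s):=Es-s^2-\nu^2.
\]
Constants never depend on $t$, $\ell$ or $E$.

\subsection{A virial identity}

\begin{lemma}\label{l:virial}
Let $F\in C^3([0,\infty))$ be bounded together with its first three derivatives. Then
\begin{equation}\label{e:virial}
\ex{2QF'+Q'F}=t\ex{2svF'+(sv)'F}-2\ex{s^2F'''+3sF''+F'}.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue equation reads $\psi''+P\psi=0$, where
\[
P(r)=\frac{A(r^2)}{r^2},\qquad A(s):=Q(s)+\tfrac14-tsv(s).
\]
Hence $u:=\psi^2$ satisfies $u'''+4Pu'+2P'u=0$. With $f(r):=rF(r^2)$, it follows that
\[
\big(fu''-f'u'+f''u+4Pfu\big)'=(f'''+4Pf'+2P'f)\,u.
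\]
The bracket on the left tends to zero at infinity, because $\psi$ and its derivatives decay rapidly. Near the origin $\psi=r^{\nu+1/2}a(r)$, with $a\in C^2$ and $a'(0)=0$. The bracket is therefore
\[
F(0)a(0)^2r^{2\nu}\big[2\nu(2\nu+1)-(2\nu+1)-(4\nu^2-1)\big]+O(r^{2\nu+2})=O(r^{2\nu+2}).
\]
Thus the right-hand side has integral zero over $(0,\infty)$. In the variable $s=r^2$ one has
\[
f'''=6F'+24sF''+8s^2F''',\qquad 4Pf'+2P'f=8AF'+4A'F.
\]
Inserting the definition of $A$ and dividing by $4$ gives \eqref{e:virial}.
\end{proof}

\subsection{Quantum and classical averages}

Assume that $E\ge1$ and $\nu\le E/4$. The roots $s_-<s_+$ of $Q$ satisfy $s_-+s_+=E$ and $s_-s_+=\nu^2$, so that
\begin{equation}\label{e:roots}
\nu^2/E\le s_-\le E/10,\qquad 9E/10\le s_+\le E.
\end{equation}
The time average of $g(|x|^2)$ over a classical orbit with energy $E$ and angular momentum $\nu$ is
\begin{equation}\label{e:average}
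\cA[g]:=\frac1\pi\int_{s_-}^{s_+}\frac{g(s)}{\sqrt{Q(s)}}\,ds
=\frac2\pi\int_0^{\pi/2}g\big(s_-+(s_+-s_-)\sin^2\phi\big)\,d\phi.
\end{equation}
Let $g_0(s):=(1+s)^{-\rho/2}$. Since $\rho>1$ and $\sin\phi\ge2\phi/\pi$, we have
\begin{equation}\label{e:avbound}
\cA[g_0]\le CE^{-1/2}(1+\nu^2/E)^{(1-\rho)/2}.
\end{equation}
The following lemma is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:transport}
Let $g\in C^3([0,\infty))$ satisfy \eqref{e:class}. For $E\ge1$ and $\nu\le E/4$, the equation
\begin{equation}\label{e:transport}
2QF'+Q'F=g-\cA[g]
\end{equation}
has a solution $F\in C^3([0,\infty))$ such that $|F^{(j)}(s)|\le CE^{-1}(1+s)^{-1/2-j}$ for $0\le j\le3$.
\end{lemma}

\begin{proposition}\label{p:averages}
If $E$ is large and $\nu\le E/4$, then
\[
\ex{g_0}\le CE^{-1/2}(1+\nu^2/E)^{(1-\rho)/2},\qquad \big|\ex{v}-\cA[v]\big|\le CE^{-3/2}.
\]
\end{proposition}

\begin{proof}
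Insert the function $F$ of Lemma \ref{l:transport} into \eqref{e:virial}. Both functions averaged on the right-hand side are bounded by $CE^{-1}g_0$. Therefore
\[
\big|\ex{g}-\cA[g]\big|\le CE^{-1}\ex{g_0},\qquad g\in\{g_0,v\}.
\]
Taking $g=g_0$ gives $\ex{g_0}\le2\cA[g_0]$ for $E$ large, and the first estimate follows from \eqref{e:avbound}. Taking $g=v$ then gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{t:shifts}}

Follow the eigenvalue $E=E(t)$ with labels $(N,\ell)$ as $t$ goes from $0$ to $1$. It is simple, so the Feynman--Hellmann formula gives
\begin{equation}\label{e:FH}
\mu_{N,\ell}=\int_0^1\ex{v}\,dt,\qquad |E(t)-k^2|\le\|V\|_\infty.
\end{equation}

\textit{Proof of i).} If $\nu\le k^2/5$, then $\nu\le E/4$ for $N$ large, and the claim follows from \eqref{e:FH} and Proposition \ref{p:averages}. If $\nu>k^2/5$, the quadratic form of \eqref{e:radial} gives
\[
(\nu^2-\tfrac14)\ex{s^{-1}}\le E+\|V\|_\infty,
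\]
so $\ex{s^{-1}}\le Ck^{-2}$. By H\"older's inequality, $|\ex{v}|\le C\ex{s^{-1}}^{\rho/2}\le Ck^{-\rho}$. This suffices because $\nu/k\le k/2$.

\textit{Proof of ii).} Let $b:=\nu/k\le B$, and set
\[
I(a,K):=\frac2\pi\int_0^{\pi/2}v(a+K\sin^2\phi)\,d\phi.
\]
By \eqref{e:class}, $|\partial_aI|\le CK^{-1/2}$ and $|\partial_KI|\le CK^{-3/2}$ for $a\ge0$ and $K\ge1$. The relations between $s_-$ and $s_+$ give $s_-=b^2+O(k^{-2})$ and $s_+-s_-=k^2+O(1)$. Hence $\cA[v]=I(b^2,k^2)+O(k^{-3})$. From \eqref{e:FH} and Proposition \ref{p:averages} we obtain
\begin{equation}\label{e:almost}
\pi k\,\mu_{N,\ell}=2\int_0^k\frac{v(b^2+z^2)}{\sqrt{1-z^2/k^2}}\,dz+O(k^{-2}).
\end{equation}
For a function $u$ on $[0,\infty)$, put
\[
R_k[u]:=2\int_0^k\frac{u(z)}{\sqrt{1-z^2/k^2}}\,dz-2\int_0^\infty u(z)\,dz.
\]
Suppose that $|u(z)|\le C(1+z)^{-\sigma}$. Splitting the integrals at $z=k/2$ shows that
\begin{equation}\label{e:Rk}
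R_k[u]=O(k^{1-\sigma})\quad\text{if }1<\sigma<3,\qquad R_k[u]=O(k^{-2})\quad\text{if }\sigma>3.
\end{equation}
Define $\beta(k):=R_k[v(z^2)]$, which is $O(k^{1-\rho})$. By \eqref{e:almost},
\[
\pi k\,\mu_{N,\ell}-h(b)-\beta(k)=R_k\big[v(b^2+z^2)-v(z^2)\big]+O(k^{-2}).
\]
The right-hand side is $O(k^{-2})$, by \eqref{e:Rk} with $\sigma=\rho+2$.

It remains to estimate $\beta'$. Let $u(z):=\frac{d}{dz}\big(zv(z^2)\big)$, which is $O((1+z)^{-\rho})$ and has integral zero over $(0,\infty)$. Differentiating $\beta(k)=2\int_0^{\pi/2}kv(k^2\sin^2\phi)\,d\phi-h(0)$ gives
\[
\beta'(k)=2\int_0^{\pi/2}u(k\sin\phi)\,d\phi=k^{-1}R_k[u]=O(k^{-\rho}).
\]

\textit{Proof of iii).} Suppose that $V$ vanishes for $|x|\ge R$. Then $\beta(k)=O(k^{-2})$ by \eqref{e:Rk}, which settles the range $\nu\le2Rk$. For larger $\nu$ we have $h(\nu/k)=0$, and it is enough to show that $\ex{v}=O(k^{-3})$.

If $2Rk<\nu\le k^2/5$, then $s_->R^2$ by \eqref{e:roots}. Thus $\cA[v]=0$, and Proposition \ref{p:averages} applies. If $\nu>k^2/5$, take a smooth cut-off $\chi$ equal to $1$ on $[0,R]$ and to $0$ beyond $2R$. Multiplying $\psi''+P\psi=0$ by $\chi^2\psi$ gives
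\[
\int|(\chi\psi)'|^2-\int P\chi^2\psi^2=\int(\chi')^2\psi^2\le C.
\]
Since $-P\ge ck^4$ on $(0,2R]$, we conclude that $\ex{v}=O(k^{-4})$. \qed

\section{Recovering the potential from unlabelled clusters}\label{s:inverse}

\subsection{The line transform and its level sets}

Define the Abel transform
\[
(\cJ g)(a):=\int_0^\infty g(a+u)\,u^{-1/2}\,du,
\]
so that $h_V(b)=(\cJ v)(b^2)$. By Fubini's theorem, $\cJ^2g(a)=\pi\int_a^\infty g$ for continuous integrable $g$. Applying this to $v'$ gives
\begin{equation}\label{e:abel}
v=-\frac1\pi\,\cJ\big((\cJ v)'\big).
\end{equation}
In particular, $h_V$ determines $V$.

The function $h$ is $C^1$ on $[0,\infty)$, tends to zero at infinity, and satisfies $h'(0)=0$. Call $y\in\R\setminus\{0\}$ \emph{regular} for $V$ if $h'\neq0$ on $h^{-1}(y)$. By Sard's theorem, almost every $y$ is regular. For such a $y$, the set $h^{-1}(y)=\{b_1,\dots,b_p\}$ is a finite, possibly empty, subset of $(0,\infty)$. Put
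\[
a_i:=\frac1{h'(b_i)},\qquad \epsilon_i:=-\sgn(ya_i).
\]
Then, for $b\notin h^{-1}(y)$,
\begin{equation}\label{e:indicator}
\mathbf 1\{h(b)/y>1\}=\sum_{i=1}^p\epsilon_i\,\mathbf 1\{b\le b_i\},
\end{equation}
because both sides vanish for large $b$ and have the same jumps.

Let $G_i$ be the local inverse of $h$ with $G_i(y)=b_i$. For large real $k$, define $\xi_i(k):=k\,G_i(y-\beta(k))$. The bounds on $\beta$ and $\beta'$ in Theorem \ref{t:shifts} give
\begin{equation}\label{e:xi}
\xi_i(k)/k\to b_i,\qquad \xi_i'(k)\to b_i,\qquad\text{as }k\to\infty.
\end{equation}

\subsection{The counting function of a cluster}

For $z\ne0$, consider the spectral quantity
\[
\cC_N(z):=\#\big\{E\in\Sigma_N(V):\ \pi k(E-k^2)/z>1\big\},
\]
where eigenvalues are counted with multiplicity. We also use the step function
\[
\cM_N(x):=\sum_{\ell\equiv N\ (\mathrm{mod}\ 2),\ \nu_\ell\le x}m_\ell,
\]
which depends on $N$ only through its parity.

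\begin{lemma}\label{l:count}
Let $y$ be regular for $V$, and let $\eta\in\R$. For $N$ large,
\[
\cC_N(y+\eta/k)=\sum_{i=1}^p\epsilon_i\,\cM_N(x_i),\qquad\text{where }x_i=\xi_i(k)+a_i\eta+o(1)\text{ as }N\to\infty.
\]
\end{lemma}

\begin{proof}
Write $z:=y+\eta/k$ and $y_k:=z-\beta(k)$, so that $y_k\to y$. By Theorem \ref{t:shifts}~i), we can choose $B$ so that $|h|\le|y|/2$ on $[B,\infty)$, and $|\pi k\mu_{N,\ell}|\le|y|/2$ whenever $\nu\ge Bk$. These sectors are not counted. In the remaining ones, Theorem \ref{t:shifts}~ii) gives
\begin{equation}\label{e:sign}
\pi k\,\mu_{N,\ell}-z=h(\nu/k)-y_k+O(k^{-2}).
\end{equation}
Fix disjoint closed intervals $J_i\subset(0,B)$, with $b_i$ in the interior of $J_i$, on which $h'$ does not vanish. If $\nu/k$ lies in none of them and $N$ is large, then \eqref{e:sign} has the sign of $h(\nu/k)-y$.

If $\nu/k\in J_i$, the mean value theorem shows that \eqref{e:sign} has the sign of $a_i(\nu-kG_i(y_k))$, unless $|\nu-kG_i(y_k)|\le C/k$. The admissible values of $\nu$ are two units apart, so there is at most one exception. We can therefore choose a non-admissible number $x_i=kG_i(y_k)+O(1/k)$ such that a sector with $\nu/k\in J_i$ is counted exactly when $\epsilon_i(x_i-\nu)>0$.

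Together with \eqref{e:indicator}, this shows that the indicator function of the counted sectors is $\sum_i\epsilon_i\mathbf 1\{\nu\le x_i\}$. Finally, $kG_i(y_k)=\xi_i(k)+a_i\eta+o(1)$, because $G_i'$ is continuous and $G_i'(y)=a_i$.
\end{proof}

We now let $N$ vary on the scale $\sqrt N$. Let $M_n\to\infty$ be integers of a fixed parity, and put
\[
\kappa_n:=k_{M_n},\qquad N_n(\tau):=M_n+2\fl{\tau\kappa_n/2},\qquad\tau\ge0.
\]
The integers $N_n(\tau)$ have the same parity as $M_n$, and
\begin{equation}\label{e:ktau}
k_{N_n(\tau)}=\kappa_n+\tau+o(1).
\end{equation}
Define
\[
Z_n(\tau,\eta):=\frac{\cC_N(y+\eta/k_N)}{c_d\,\kappa_n^{d-2}},\qquad N=N_n(\tau).
\]

\begin{proposition}\label{p:limit}
Let $y$ be regular for $V$. After passing to a subsequence, there are real numbers $A_n$ and $\theta_1,\dots,\theta_p$ such that
\begin{equation}\label{e:Psi}
Z_n(\tau,\eta)-A_n\longrightarrow\Psi(\tau,\eta):=\sum_{i=1}^p\epsilon_i\,b_i^{d-2}\fl{\theta_i+\frac{b_i\tau+a_i\eta}{2}}
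\end{equation}
at every $(\tau,\eta)\in[0,\infty)\times\R$ for which none of the arguments of $\fl{\,\cdot\,}$ is an integer.
\end{proposition}

\begin{proof}
Write $\cM:=\cM_{M_n}$, which does not depend on $n$. Its jumps lie in a fixed progression $\nu_*+2\Z$. Let $\theta_{i,n}$ be the fractional part of $(\xi_i(\kappa_n)-\nu_*)/2$, and pass to a subsequence along which $\theta_{i,n}\to\theta_i$ for every $i$. By \eqref{e:xi} and \eqref{e:ktau}, the points in Lemma \ref{l:count} with $N=N_n(\tau)$ satisfy
\[
x_i=\xi_i(\kappa_n)+b_i\tau+a_i\eta+o(1).
\]
The signed number of jumps of $\cM$ between $\xi_i(\kappa_n)$ and $x_i$ is
\[
\fl{\theta_{i,n}+\frac{x_i-\xi_i(\kappa_n)}2}.
\]
For large $n$ this equals $\fl{\theta_i+(b_i\tau+a_i\eta)/2}$. Each of these jumps has size $(c_d+o(1))(b_i\kappa_n)^{d-2}$. The claim follows, with
\[
A_n:=c_d^{-1}\kappa_n^{2-d}\sum_i\epsilon_i\,\cM(\xi_i(\kappa_n)).\qedhere
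\]
\end{proof}

\subsection{Separation of the staircases}

The next lemma allows arbitrary rational relations between the points $b_i$.

\begin{lemma}\label{l:separate}
Let $y$ be regular for both $V_1$ and $V_2$. Let $\Psi_1,\Psi_2$ be corresponding functions of the form \eqref{e:Psi}, with arbitrary phases. If $\Psi_1-\Psi_2$ is constant almost everywhere on a strip $(0,\tau_0)\times\R$, then $h_{V_1}^{-1}(y)=h_{V_2}^{-1}(y)$, and $h_{V_1}'=h_{V_2}'$ on this set.
\end{lemma}

\begin{proof}
Regard $\Psi_1$ and $\Psi_2$ as functions on $\R^2$. The distribution $\partial_\tau(\Psi_1-\Psi_2)$ is a locally finite sum of constant multiples of length measure on distinct lines. Since all the numbers $a_i$ are nonzero, each of these lines crosses the strip. All the constants therefore vanish, and
\begin{equation}\label{e:zero}
\partial_\tau(\Psi_1-\Psi_2)=0\qquad\text{on }\R^2.
\end{equation}
By the Poisson summation formula,
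\[
\partial_\tau\fl{\theta+\frac{b\tau+a\eta}2}=\frac b2\sum_{q\in\Z}e^{2\pi iq\theta}\,e^{i\pi q(b\tau+a\eta)}.
\]
Thus \eqref{e:zero} is a trigonometric series with a locally finite set of frequencies, and the total coefficient of each frequency is zero.

Delete from $\Psi_1$ and $\Psi_2$ every pair of terms, one from each, having the same $b$, the same $a$, and the same $\theta$ modulo $1$. Such terms also have the same sign $\epsilon=-\sgn(ya)$, so \eqref{e:zero} is preserved. Suppose that some term remains, and choose one, with parameters $(b,a,\theta)$, for which $b$ is minimal.

A remaining term with parameters $(b',a',\theta')$ contributes to the frequency $\pi(b,a)$ only if $q(b',a')=(b,a)$ for some $q\in\Z$. By minimality, this forces $q=1$. Each of $\Psi_1,\Psi_2$ contains at most one term with $b'=b$. Hence the nonzero contribution $\frac12\epsilon b^{d-1}e^{2\pi i\theta}$ of the chosen term must be cancelled by a single term of the other function, with $b'=b$, $a'=a$ and $e^{2\pi i\theta'}=e^{2\pi i\theta}$. Such a pair has been deleted, which is a contradiction. So all the terms are paired, and the lemma follows.
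\end{proof}

\subsection{Proof of the uniqueness results}

\begin{proof}[Proof of Theorem \ref{t:windows}]
We may assume that all the $M_n$ have the same parity. Let $y$ be regular for both potentials. Pass to a subsequence along which Proposition \ref{p:limit} holds for $V_1$ and for $V_2$. We denote the resulting objects by $Z_n^{(j)}$, $A_n^{(j)}$ and $\Psi_j$, for $j=1,2$.

Fix $(\tau,\eta)$ with $0<\tau<\varepsilon/2$, lying on none of the lines where a term of $\Psi_1$ or $\Psi_2$ jumps. Choose $\gamma>0$ so small that the segment $\{\tau\}\times[\eta-\gamma,\eta+\gamma]$ also avoids these lines. For large $n$, the integer $N=N_n(\tau)$ lies in $[M_n,M_n+\varepsilon\sqrt{M_n}]$. By \eqref{e:hyp}, we then have
\[
\pi k\,\delta_N(V_1,V_2)<\gamma/k
\]
for large $n$. Consequently, $Z_n^{(1)}(\tau,\eta)$ lies between $Z_n^{(2)}(\tau,\eta-\gamma)$ and $Z_n^{(2)}(\tau,\eta+\gamma)$. Both of the latter equal $A_n^{(2)}+\Psi_2(\tau,\eta)+o(1)$. It follows that
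\[
\Psi_1(\tau,\eta)-\Psi_2(\tau,\eta)=\lim_{n\to\infty}\big(A_n^{(2)}-A_n^{(1)}\big).
\]
The right-hand side does not depend on $(\tau,\eta)$, so Lemma \ref{l:separate} applies. By \eqref{e:indicator},
\[
\{b:\ h_{V_1}(b)/y>1\}=\{b:\ h_{V_2}(b)/y>1\}.
\]
This holds for almost every $y$. If $h_{V_1}(b)\neq h_{V_2}(b)$ for some $b$, choosing such a $y$ strictly between these two values gives a contradiction. Hence $h_{V_1}=h_{V_2}$, and $V_1=V_2$ by \eqref{e:abel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:asymp}]
For large $N$, the clusters $\Sigma_N(V_1)$ and $\Sigma_N(V_2)$ occupy the same indices $j$, and these satisfy $j\asymp N^d$. Either hypothesis therefore gives $N\delta_N(V_1,V_2)\to0$, and Theorem \ref{t:windows} applies.
\end{proof}

\section{Explicit examples}\label{s:examples}

The examples are obtained by translating a single bump in the variable $b$. To balance the multiplicities $m_\ell$, we use Prouhet's classical partition. Split $\{0,1,\dots,2^{d-1}-1\}$ into two sets $I_1$ and $I_2$, according to the parity of the sum of the binary digits. The polynomial
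\[
\sum_{i\in I_1}X^i-\sum_{i\in I_2}X^i=\pm\prod_{r=0}^{d-2}\big(1-X^{2^r}\big)
\]
vanishes to order $d-1$ at $X=1$. Therefore
\begin{equation}\label{e:prouhet}
\sum_{i\in I_1}P(i)=\sum_{i\in I_2}P(i)\qquad\text{for every polynomial $P$ of degree at most }d-2.
\end{equation}
Fix a nonzero real function $\varphi\in C_c^\infty((0,1))$. For $j=1,2$, set
\[
h_j(b):=\sum_{i\in I_j}\varphi(b-i),\qquad
v_j:=-\frac1\pi\,\cJ\Big(\frac{d}{da}\,h_j(\sqrt a)\Big),\qquad V_j(x):=v_j(|x|^2).
\]
Then $V_j\in C_c^\infty(\R^d)$, and the formula for $\cJ^2$ shows that $h_{V_j}=h_j$. In particular, $V_1\ne V_2$.

\begin{proposition}\label{p:example}
For these potentials and $N$ large,
\[
N\,\delta_N(V_1,V_2)\le C\big(\dist(k_N,2\Z)+k_N^{-1}\big).
\]
\end{proposition}

\begin{proof}
Let $p$ be an even integer nearest to $k$. By Theorem \ref{t:shifts}~iii), the shifts of $V_j$ satisfy, uniformly in $\ell$,
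\begin{equation}\label{e:model}
\pi k\,\mu_{N,\ell}=\sum_{i\in I_j}\varphi\Big(\frac{\nu_\ell-ip}{k}\Big)+O\Big(\frac{|k-p|}{k}+\frac1{k^2}\Big).
\end{equation}
We claim that the lists formed by the main terms, each repeated $m_\ell$ times, are the same for $j=1$ and $j=2$ up to order.

For $N$ large, $k\supp\varphi\subset(d,p)$. A main term can thus be nonzero only when $\ell=\ell'+ip$, with $i\in I_j$ and $\nu_{\ell'}\in k\supp\varphi$. This representation is unique, and the main term is then $\varphi(\nu_{\ell'}/k)$. Since $p$ is even, $\ell'$ has the parity of $N$. All the indices $\ell'+ip$ lie between $1$ and $N$.

Each such $\ell'$ therefore contributes the value $\varphi(\nu_{\ell'}/k)$ with total multiplicity $\sum_{i\in I_j}m_{\ell'+ip}$. By \eqref{e:prouhet}, this number does not depend on $j$. The remaining entries are zero, and the two lists have the same length. This proves the claim.

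Nondecreasing rearrangement does not increase the maximum distance between two lists. Hence \eqref{e:model} gives $k\,\delta_N\le C(|k-p|/k+k^{-2})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Proposition \ref{p:example} gives $\delta_N=O(1/N)$, which is i). For ii), note that $0<k_{N+1}-k_N\le1/k_N$. We can thus choose $M_n$ with $k_{M_n}=2n+O(1/n)$. If $M_n\le N\le M_n+L_n$, then
\[
\dist(k_N,2\Z)\le L_n/k_{M_n}+O(1/n)\longrightarrow0,
\]
and Proposition \ref{p:example} applies again.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:transport}}\label{s:app}

Write $\tilde g:=g-\cA[g]$, and recall that $Q(s)=(s-s_-)(s_+-s)$. For $w\in[0,1]$, put $s_w^\pm:=(1-w^2)s_\pm+w^2s$. Define
\[
F_-(s):=\frac{1}{\sqrt{s_+-s}}\int_0^1\frac{\tilde g(s_w^-)}{\sqrt{s_+-s_w^-}}\,dw,\qquad 0\le s<s_+,
\]
and
\[
F_+(s):=-\frac{1}{\sqrt{s-s_-}}\int_0^1\frac{\tilde g(s_w^+)}{\sqrt{s_w^+-s_-}}\,dw,\qquad s>s_-.
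\]
Both functions are $C^3$. For any $C^1$ function $\phi$, the integral $G(s):=\int_0^1\phi(s_w^\pm)\,dw$ satisfies
\[
2(s-s_\pm)G'+G=\int_0^1\partial_w\big(w\,\phi(s_w^\pm)\big)\,dw=\phi(s).
\]
It follows that $F_-$ and $F_+$ solve \eqref{e:transport} on their domains. On $(s_-,s_+)$, a change of variables gives
\[
F_\pm(s)=\frac1{2\sqrt{Q(s)}}\int_{s_\pm}^s\frac{\tilde g(\sigma)}{\sqrt{Q(\sigma)}}\,d\sigma.
\]
These two expressions coincide because $\cA[\tilde g]=0$. Thus $F_-$ and $F_+$ combine into a $C^3$ solution $F$ on $[0,\infty)$. In the estimates below we use $|\cA[g]|\le CE^{-1/2}$, which follows from \eqref{e:avbound}.

\textit{The region $s\le E/2$.} We use $F_-$. By \eqref{e:roots}, both $s_+-s$ and $s_+-s_w^-$ are comparable to $E$. The two square roots therefore contribute a factor $O(E^{-1})$. Each derivative falling on them gains a further factor $O(E^{-1})$, which is $O((1+s)^{-1})$. Since $s_w^-\ge w^2s$ and $\rho>1$, for $0\le j\le3$ we have
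\[
\int_0^1\big|\partial_s^j\,g(s_w^-)\big|\,dw\le C\int_0^1w^{2j}(1+w^2s)^{-\rho/2-j}\,dw\le C(1+s)^{-1/2-j}.
\]
Also $|\cA[g]|\le C(1+s)^{-1/2}$ in this region. Leibniz's rule gives the required bounds.

\textit{The region $s\ge E/2$.} We use $F_+$. For $\sigma\ge E/2$ we have $\sigma-s_-\ge\sigma/2$, so the function $\phi(\sigma):=\tilde g(\sigma)(\sigma-s_-)^{-1/2}$ satisfies $|\phi^{(j)}(\sigma)|\le CE^{-1}\sigma^{-j}$. Since $s_w^+\ge\max(E/2,\,w^2s)$,
\[
\big|\partial_s^j\,\phi(s_w^+)\big|\le CE^{-1}(w^2/s_w^+)^j\le CE^{-1}s^{-j}.
\]
The $j$-th derivative of $(s-s_-)^{-1/2}$ is $O(s^{-1/2-j})$, and Leibniz's rule finishes the proof. \qed

\end{document}
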